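\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Hypersurface Sections of Determinantal Varieties\\ over Finite Fields and Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest number of $\F_q$-rational points on a section of the variety of $\ell\times m$ matrices of rank at most $t$ by a hypersurface of degree $d$, and we describe all sections attaining it. The result holds for all $\ell,m$, all $2\le d\le q$, and all but finitely many pairs $(q,t)$. It gives the minimum distance and the minimum weight codewords of determinantal codes of order $d$, extending the theorem of Beelen and Ghorpade for $d=1$.
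\end{abstract}

\section{Introduction}

Evaluating linear forms at the rational points of the variety of $\ell\times m$ matrices of rank at most $t$ yields the determinantal codes of Beelen, Ghorpade and Hasan \cite{BGH}. Beelen and Ghorpade \cite{BG} determined their minimum distance by showing that the hyperplane $X_{11}=0$ contains the largest possible number of points. Their approach uses the fact that a linear form is classified by its rank, so that only a few weights need to be compared. These weights are governed by Delsarte's eigenvalues \cite{De}, which were studied further in \cite{BCIM,CG}. Linear forms on symmetric determinantal varieties are treated in \cite{BJS}.

Forms of higher degree have no such classification. For projective space, the largest number of points on a hypersurface of degree $d\le q$ is given by the inequality of Serre and S{\o}rensen \cite{Se,So}. The Segre variety, $t=1$, reduces to this case because its codes are product codes \cite{TVV}. For the intermediate ranks we know of no exact result in degree $d\ge2$.

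Here we solve the problem for $2\le d\le q$ and all intermediate ranks, provided that $q^t$ exceeds an absolute constant. As in projective space, the best hypersurfaces are unions of $d$ hyperplanes from a pencil. However, exactly two of these hyperplanes must be optimal for $d=1$. The extremal forms are, up to equivalence,
$$X_{11}X_{22}(X_{11}-c_1X_{22})\cdots(X_{11}-c_{d-2}X_{22}).$$

The precise statement is Theorem \ref{main} in the next section. Section 3 computes the weights of unions of hyperplanes from a pencil, and shows that a form which looks like such a union on many linear subspaces of the variety is one globally. The theorem is proved in Section 4. An appendix contains the proofs of two lemmas about forms on a vector space.

\section{Preliminaries}

Throughout, $\F=\F_q$ and
$$2\le t<\min\{\ell,m\},\qquad 2\le d\le q .$$
We do not assume $\ell\le m$, so we are free to transpose. Let $\mu_r(a,b)$ and $\nu_r(a,b)$ be the numbers of $a\times b$ matrices over $\F$ of rank exactly $r$ and at most $r$, respectively. Let $\D$ be the set of $\ell\times m$ matrices of rank at most $t$, and put $\nu=|\D|$. We write $u\otimes w=uw^T$, and $U\otimes W$ for the span of these matrices with $u\in U$, $w\in W$. The rank of a linear form is the rank of its coefficient matrix, so the forms of rank one are $M\mapsto x^TMy$. Constants implied by $O(\cdot)$ are absolute.

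The \emph{density} $\delta(f;Y)$ of a function $f$ on a finite set $Y$ is the proportion of points of $Y$ where $f\neq0$. We put $\delta(f)=\delta(f;\D)$. The code $\widehat C_d(t;\ell,m)$ is obtained by evaluating the forms of degree $d$ in the entries $X_{ij}$ at representatives of the projective points of $\D$. The word given by $f$ has weight $\nu\delta(f)/(q-1)$. Put
$$\sigma_e=\frac{(q-1)(q+1-e)}{q^2}=1-\frac eq+\frac{e-1}{q^2},\qquad \sigma=\sigma_d .$$
We shall use the following known results.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite{Se,So}} A nonzero form of degree $1\le e\le q$ has density at least $\sigma_e$ on $\F^n$.
\item[(b)] {\rm\cite[Thm.~6.13]{LN}} A nonzero polynomial of degree $e$ over $\F_Q$ has density at least $1-e/Q$ on $\F_Q^n$.
\item[(c)] {\rm\cite{DGM,Ge}} A polynomial of degree $2\le e<q$, whose top degree part is not a scalar multiple of a power of a linear form, has density at least $\sigma_e$ on $\F^n$.
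\item[(d)] {\rm\cite{HK}} If $q\ne4$, a plane curve of degree $e$ without a line component defined over $\F$ has at most $(e-1)q+1$ rational points.
\item[(e)] {\rm\cite{CM}} A nonzero polynomial of degree $e$ with exactly $k$ distinct absolutely irreducible factors defined over $\F$ vanishes on a proportion at most $k/q+c(e)q^{-3/2}$ of $\F^n$, where $c(e)$ depends only on $e$.
\end{enumerate}
\end{fact}

By (a), a nonzero polynomial that is homogeneous of degree at most $q$ in each of several groups of variables is a nonzero function. We use this without comment.

\begin{definition}
A \emph{fan} is a product of $d$ pairwise nonproportional linear forms over $\F$ that span a two-dimensional space, called its \emph{pencil}. A \emph{power} is a scalar multiple, possibly zero, of the $d$-th power of a linear form. A \emph{standard form} is a nonzero multiple of a form obtained from
$$f_*=X_{11}X_{22}\prod_{i=1}^{d-2}(X_{11}-c_iX_{22}),\qquad c_1,\dots,c_{d-2}\in\F^*\text{ distinct},$$
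by invertible row and column operations.
\end{definition}

A fan has density exactly $\sigma$ on the vector space where it is defined. Its restriction to a subspace is a fan or a power. The next two lemmas are proved in the appendix.

\begin{lemma}\label{extend}
Let $f$ be a form of degree $d$ on $V_0\oplus V_1$, and let $f_j$ be its part of degree $j$ on $V_1$. Suppose that $f_0$ is a fan.
\begin{enumerate}
\item[(a)] If $f$ is a fan, then it is determined by $f_0$ and $f_1$.
\item[(b)] There is a fan $f'$ on $V_0\oplus V_1$ that agrees with $f$ on every subspace $V'\supseteq V_0$ on which $f$ is a fan.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{gap}
A nonzero form of degree $d$ on $\F^n$ that is not a fan has density at least $\sigma+\kappa$, where
$$\kappa=\begin{cases}
0.37/q&\text{if $q\ge400$ and $d>5q/8$},\\
\sigma/q&\text{if $d=2$},\\
(q-1)\min\{d-2,\,q+1-d\}/q^3&\text{otherwise.}
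\end{cases}$$
In particular, $\kappa\ge d/(4q^2)$ if $q\ge400$.
\end{lemma}

The last two values of $\kappa$ are essentially known; see \cite{CN,Da} for the second weight of projective Reed--Muller codes.

\begin{example}
The two excluded ranks are understood. For $t=\min\{\ell,m\}$ the minimum distance is $(q+1-d)q^{\ell m-2}$ by \cite{Se,So}. For $t=1$ it is $(q+1-d)^2q^{\ell+m-4}$; see \cite{TVV}.
\end{example}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $2\le t<\min\{\ell,m\}$, $2\le d\le q$ and $q^t\ge C$, then the minimum distance of $\widehat C_d(t;\ell,m)$ is
\begin{equation}\label{formula}
(q+1-d)\,q^{\ell+m-4}\Big((q-1)\,\nu_{t-1}(\ell-1,m-1)+q^{\ell+m-3}\,\nu_{t-2}(\ell-2,m-2)\Big).
\end{equation}
The words of minimum weight are exactly those given by standard forms.
\end{theorem}

Equivalently, a hypersurface of degree $d$ over $\F$ that does not contain the variety misses at least \eqref{formula} of its rational points. Equality holds exactly when its equation agrees on $\D$ with a standard form.

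\section{Fans and restrictions to linear subspaces}

We begin with the weights of fans. The elimination argument below is that of \cite[Prop.~3.1]{BG}, and \eqref{beta} is a character sum version of \cite[Cor.~3.4]{BG}.

\begin{proposition}\label{fans}
The word given by a standard form has weight \eqref{formula}. If $q^t>9$, then $\delta(f_*)<\sigma$, and every fan $f$ that is not standard has $\delta(f)>\delta(f_*)$.
\end{proposition}

\begin{proof}
By scaling rows, the weight is $q+1-d$ times the number of $M\in\D$ with $M_{11}=M_{22}=1$. A matrix in $\D$ with $M_{11}=1$ is specified by the $\ell+m-2$ other entries of its first row and column, together with its Schur complement $M'$. The latter is any $(\ell-1)\times(m-1)$ matrix of rank at most $t-1$. The equation $M_{21}M_{12}+M'_{11}=1$ has $q-1$ solutions if $M'_{11}\ne1$, and $2q-1$ otherwise. By the same elimination, there are $q^{\ell+m-4}\nu_{t-2}(\ell-2,m-2)$ matrices $M'$ with $M'_{11}=1$. This gives \eqref{formula}.

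Let $\psi$ be a nontrivial additive character of $\F$. For a linear form $L$ of rank $r\ge1$, let $\beta(L)=\beta_r$ be the mean of $\psi(L)$ on $\D$. Take $L=\tau_r=X_{11}+\dots+X_{rr}$ and sum over the first row. This row runs through the span of the other rows if they have rank $t$, and through $\F^m$ otherwise. The sum therefore vanishes unless the other rows have rank $t$ and zero first column. With $a=\ell-1$ and $b=m-1$ we get
\begin{equation}\label{beta}
\nu\beta_r=q^t\sum_{N\in\F^{a\times b},\ \rk N=t}\psi(\tau_{r-1}(N)).
\end{equation}
Appending a dependent row or column to a matrix of rank $s$ can be done in $q^s$ ways. Hence $0<\beta_1=q^t\mu_t(a,b)/\nu\le q^{-t}$. For $r\ge2$, summing over the first row once more bounds the absolute value of the sum in \eqref{beta} by
$$q^t\mu_t(a-1,b-1)+q^{t-1}\mu_{t-1}(a-1,b-1)\le\mu_t(a-1,b)+\mu_{t-1}(a-1,b)\le\frac{\mu_t(a,b)}{q^t-q^{t-1}} .$$
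The last step uses $\mu_t(a,b)=q^t\mu_t(a-1,b)+(q^b-q^{t-1})\mu_{t-1}(a-1,b)$. If $q^t>9$, then $q^t-q^{t-1}>2q$, and so $|\beta_r|<\beta_1/(2d)$ for all $r\ge2$.

Let $L_0,\dots,L_q$ be the members of a pencil, up to scalars. By orthogonality of characters, the probability that $L_i$ is the only member to vanish at a random $M\in\D$ is
\begin{equation}\label{only}
\frac{q-1}{q^2}\Big(1+q\beta(L_i)-\sum_{j=0}^q\beta(L_j)\Big).
\end{equation}
For a fan $f$ with this pencil, summing over the members that do not divide $f$ gives
$$\frac{\delta(f)}\sigma=1-\sum_{L_i\mid f}\beta(L_i)+\frac{d-1}{q+1-d}\sum_{L_i\nmid f}\beta(L_i).$$
If two factors of $f$ have rank one, then either $f$ is standard and this equals $1-2\beta_1+\beta_2<1$, or all members have rank one and it equals $1-\beta_1$. If at most one factor has rank one, it is at least $1-\beta_1-(2d-1)\max_{r\ge2}|\beta_r|$. The last two quantities exceed $1-2\beta_1+\beta_2$.
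\end{proof}

Now let $f$ be any form of degree $d$ that does not vanish on $\D$. Let $U$ be a uniformly random $t$-dimensional subspace of $\F^\ell$, and let $f_U$ be the restriction of $f$ to the linear space $U\otimes\F^m\subset\D$. Put
$$\rho=\Pr[f_U=0],\qquad \pi=\Pr[f_U\text{ is a fan}],$$
and let $\bar\delta(f)$ be the mean density of $f_U$. Lemma \ref{gap} gives
\begin{equation}\label{basic}
\bar\delta(f)\ge\sigma(1-\rho)+\kappa(1-\rho-\pi).
\end{equation}
We must bound $\rho$ and $\pi$, and compare $\bar\delta$ with $\delta$. For $\rho$ we identify matrices with vectors over an extension field, as is customary for rank metric codes \cite{De}.

\begin{lemma}\label{twist}
Let $\chi(a_1,\dots,a_t)$ be a nonzero polynomial that is homogeneous of degree $n_k$ in $a_k\in\F^\ell$, where $\sum n_k\le q$. Let $U$ be the column space of a uniformly random $\ell\times t$ matrix $A$, or a uniformly random $t$-dimensional subspace. Then $\chi$ vanishes identically on $U^t$ with probability at most $\sum_kn_kq^{k-1-t}$.
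\end{lemma}

\begin{proof}
Let the entries of $\alpha\in\F_Q^t$ form a basis of $\F_Q$ over $\F$, where $Q=q^t$. Then $\gamma=A\alpha$ is uniform in $\F_Q^\ell$, and its conjugates lie in the span of $U$ over $\F_Q$. The polynomial $\chi(\gamma,\gamma^q,\dots,\gamma^{q^{t-1}})$ has degree $\sum n_kq^{k-1}$ in $\gamma$. It is nonzero: either all $n_k<q$ or only one $n_k$ is nonzero, so distinct monomials of $\chi$ remain distinct. Now apply Fact \ref{facts}(b). For the second kind of $U$, enlarge the column space at random to dimension $t$.
\end{proof}

Write $f(\sum_{k=1}^ta_k\otimes b_k)=\sum_n\Phi_n$, where $\Phi_n$ has degree $n_k$ in both $a_k$ and $b_k$. We say that $n=(n_1,\dots,n_t)$ \emph{occurs} if $\Phi_n\neq0$. The set of occurring $n$ is nonempty and stable under permutations. Moreover, $(d,0,\dots,0)$ occurs if and only if $f$ is nonzero at some matrix of rank one.

\begin{corollary}\label{vanish}\leavevmode
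\begin{enumerate}
\item[(a)] If $n$ occurs, then $\rho\le\sum_kn_kq^{k-1-t}$. In particular, $\rho\le d/(t(q-1))$ always, and $\rho\le dq^{-t}$ if $f$ is nonzero at some matrix of rank one.
\item[(b)] If $f_U\ne0$, its density is at least $1-\max_n\sum_kn_kq^{-k}$, the maximum being over all occurring $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma \ref{twist} to a nonzero coefficient of $\Phi_n$, viewed as a polynomial in the $b_k$. The bound $d/(t(q-1))$ follows by taking $n$ nonincreasing and using Chebyshev's sum inequality.

For (b), let the columns of $A$ be a basis of $U$, and let $\gamma=A\alpha$ as above. The map $\zeta\mapsto\sum_k\gamma^{q^{k-1}}\otimes\zeta^{q^{k-1}}$ is a bijection $\F_Q^m\to U\otimes\F^m$. It turns $f_U$ into a nonzero polynomial in $\zeta$ of degree at most $\max_n\sum n_kq^{k-1}=Q\max_n\sum n_kq^{-k}$. Apply Fact \ref{facts}(b).
\end{proof}

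The case $t=2$ needs finer comparisons than the others. In that case we use the following notation:
\begin{itemize}
\item $\delta_1(f)$ is the density of $f$ on the matrices of rank one;
\item $\tilde\delta(f)=\Pr[f(AB)\ne0]$ for uniformly random $A\in\F^{\ell\times2}$ and $B\in\F^{2\times m}$;
\item $\eta=(q^{\ell-2}-1)/(q^\ell-1)$ is the probability that $U$ lies in a given hyperplane, so that $q^{-2}-O(q^{-3})\le\eta\le q^{-2}$;
\item $\Delta=\bar\delta(f)-\bar\delta(f_*)$.
\end{itemize}

\begin{lemma}\label{compare}\leavevmode
\begin{enumerate}
\item[(a)] If $\bar\delta(f)\ge\sigma$, then $\delta(f)\ge\bar\delta(f)-O(d/q^3)$.
\item[(b)] Let $t=2$. Then $\bar\delta(f_*)=\sigma(1-2\eta)+O(q^{-4})$ and $\delta_1(f_*)\ge1-(d+2)/q$. We have $\delta(f)>\delta(f_*)$ if $\Delta>2(d+2)/q^3$, and also if $\Delta>0$ and $\delta_1(f)\le\delta_1(f_*)$.
\item[(c)] Let $t=2$. If $\delta_1(f)=0$ and $\tilde\delta(f)\ge\sigma(1-q^{-2})^2$, then $\delta(f)>\delta(f_*)$.
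\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U$ and then a uniformly random matrix in $U\otimes\F^m$. Every matrix of rank $t$ arises with the same probability $p$, and every other matrix of $\D$ with probability at least $p$. The rank is less than $t$ with probability at most $\sum_{i<t}q^{i-m}\le2q^{-2}$, so $p\nu\ge1-2q^{-2}$. Thus $(1-2q^{-2})(1-\delta(f))\le1-\bar\delta(f)$. Since $1-\sigma\le d/q$, this proves (a).

For (b), the restriction of $f_*$ is a fan unless the first or second coordinate vanishes on $U$, in which case it is zero. This gives $\bar\delta(f_*)$. Evaluating at a random $u\otimes w$ gives
$$\delta_1(f_*)\ge\Big(1-\frac1q\Big)^4\Big(1-\frac{d-2}{q-1}\Big)\ge1-\frac{d+2}q.$$
By the first paragraph, $\bar\delta=p\nu\delta+\varepsilon\delta_1$ for some $0\le\varepsilon\le2q^{-2}$ independent of the form. The two criteria follow.

For (c), the entries $X_{11}$ and $X_{22}$ of $AB$ are independent, and each is uniform if the corresponding row of $A$ is nonzero. So $\tilde\delta(f_*)=\sigma(1-q^{-2})^2$. A matrix of rank two has $|\mathrm{GL}_2(\F)|$ factorizations $AB$. A matrix $u\otimes w$ of rank one has more, since a free $\mathrm{GL}_2(\F)$-orbit of factorizations has $\rk A=2$ and others have $\rk A=1$. The claim follows because $\delta_1(f)=0<\delta_1(f_*)$.
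\end{proof}

The following result is the main step from linear subspaces to the whole variety.

\begin{proposition}\label{glue}
Suppose that $f$ does not agree on $\D$ with a fan. Then, after transposing if necessary,
$$\pi\le\frac d{2q}+O\Big(\frac1q\Big).$$
\end{proposition}

\begin{proof}
We may assume $q\ge3$. Call $U$ \emph{special} if $f_U$ is a fan that depends only on $My$, for some $y\in\F^m$. Suppose that such a $U$ exists. Then $f$ is a fan on $U\otimes w$ whenever $w^Ty\ne0$. If $W\subset\F^m$ is special for the transposed form, then $f$ is a power on $\F^\ell\otimes w$ for all $w\in W$. Hence $W\subset y^\perp$, which has probability at most $q^{-t}$. After transposing if necessary, we may therefore assume that $U$ is special with probability at most $q^{-t}$.

Call $u\in\F^\ell$ \emph{good} if $f$ is a fan on $u\otimes\F^m$. Suppose that $f_U$ is a fan and $U$ is not special. View a basis of the pencil as two linear maps $L_1,L_2:U\to(\F^m)^*$. If all $2\times2$ minors of $(L_1(u),L_2(u))$ vanished identically, then $L_2=cL_1$ for a nonconstant rational function $c$. This forces both maps to have the same one-dimensional image, making $U$ special. So some minor is a nonzero quadratic form, and a proportion at least $1-2/q$ of the nonzero $u\in U$ are good.

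For a good $u$, choose coordinates with $u=e_1$. Let $V_0=u\otimes\F^m$, and let $V_1$ be the space of matrices with zero first row. Take $f'$ from Lemma \ref{extend}(b) and put $g=f-f'$. Then $g$ does not vanish on $\D$, and $g_0=0$. We distinguish two cases.

\smallskip
\emph{Case 1: $g_1\ne0$ for every good $u$.} If $u\in U$ and $f_U$ is a fan, then $g$ vanishes on $U\otimes\F^m$, and hence so does $g_1$. As $g_1$ is linear on $V_1$, this confines the $(t-1)$-dimensional space $U/\langle u\rangle$ to a fixed proper subspace of $\F^\ell/\langle u\rangle$. Given $u\in U$, this has probability at most $q^{1-t}\le1/q$. Choosing $U$ and then a random nonzero $u\in U$, we find $(1-2/q)(\pi-q^{-t})\le1/q$. So $\pi=O(1/q)$.

\smallskip
\emph{Case 2: $g_1=0$ for some good $u$.} Let $W$ be a random $t$-dimensional subspace of $\F^m$. Except with probability at most $(q+1)q^{-t}$, no member of the pencil of $f_0$ vanishes on $u\otimes W$, so that $f$ is a fan on $u\otimes W$. If in addition $f$ is a fan on $\F^\ell\otimes W$, then it equals $f'$ there, by Lemma \ref{extend}(a). Thus $g$ vanishes on $\F^\ell\otimes W$. By Corollary \ref{vanish}(a), this has probability at most $d/(2(q-1))$. The bound therefore holds for the transposed form.
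\end{proof}

\section{Minimum distance of determinantal codes of order $d$}

In the next four propositions, $f$ is a form of degree $d$ that neither vanishes on $\D$ nor agrees on $\D$ with a fan. We write $\xi=d/q$, so that $\sigma=1-\xi+O(1/q)$.

\begin{proposition}\label{three}
If $t\ge3$ and $q$ exceeds an absolute constant, then $\delta(f)>\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{compare}(a), it suffices to show that $\bar\delta(f)-\sigma\ge cd/q^2$ for an absolute $c>0$, possibly after transposing.

If $f$ is nonzero at a matrix of rank one, then $\rho\le d/q^3$, and we may assume $\pi\le1/2+O(1/q)$. Inequality \eqref{basic} then suffices, since $\kappa\ge d/(4q^2)$.

Otherwise $\pi=0$, because a product of nonzero linear forms cannot vanish at all matrices of rank one in $U\otimes\F^m$. Let $n$ attain the maximum in Corollary \ref{vanish}(b). Then $n$ is nonincreasing, $s=d-n_1\ge1$ and $n_t\le s/2$. That corollary gives
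$$\rho\le\frac{n_t}q+\frac s{q^2}+\frac d{q^3},\qquad \bar\delta(f)\ge1-\frac{d-s}q-\frac s{q^2}-\rho .$$
Consequently
$$q\big(\bar\delta(f)-\sigma\big)\ge\lceil s/2\rceil(1-4/q)-\xi-1/q .$$
This suffices unless $s\le2$ and $\xi>0.9$. In that case $\rho\le1/q+O(q^{-2})$, and \eqref{basic} gives $q(\bar\delta(f)-\sigma)\ge0.37-0.1-O(1/q)$.
\end{proof}

For $t=2$ the bound on $\rho$ has the same order as $\kappa$, and the terms of order $q^{-3}$ matter.

\begin{proposition}\label{twolarge}
There is an absolute constant $d_0$ such that $\delta(f)>\delta(f_*)$ whenever $t=2$ and $d\ge d_0$.
\end{proposition}

\begin{proof}
Note that $q\ge d_0$ is large as well. We distinguish two cases.

\smallskip
\emph{Case 1: $\delta_1(f)>0$.} Here $\rho\le d/q^2$. After transposing if necessary, \eqref{basic}, Proposition \ref{glue} and Lemma \ref{compare}(b) give
$$\Delta\ge\kappa\big(1-\xi/2-O(1/q)\big)-\sigma(d-2)/q^2-O(q^{-3}).$$
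Inserting the value of $\kappa$, we obtain
$$\Delta\ge\begin{cases}
d(d-2)/(2q^3)-O(d/q^3)&\text{if }\xi\le1/2,\\
(1-\xi)(1-3\xi/2)/q-O(q^{-2})&\text{if }1/2<\xi\le5/8,\\
\big(0.37(1-\xi/2)-\xi(1-\xi)\big)/q-O(q^{-2})&\text{if }\xi>5/8.
\end{cases}$$
The two quadratics in $\xi$ exceed $0.01$ on their ranges. So $\Delta>2(d+2)/q^3$ if $d_0$ is large, and Lemma \ref{compare}(b) applies.

\smallskip
\emph{Case 2: $\delta_1(f)=0$.} We verify the hypothesis of Lemma \ref{compare}(c). Let $(e,s)$ occur with $e$ maximal, so that $1\le s\le d/2$ and $e=d-s<q$. Let $U$ be the column space of the random matrix $A$. By Lemma \ref{twist}, with probability at least $1-s/q-e/q^2$ there are $u,u'\in U$ such that
$$\varphi(b,b')=\Phi_{(e,s)}(u,u';b,b')\ne0 .$$
Such $u,u'$ are independent, since $\delta_1(f)=0$. If $s\ge3$, then Corollary \ref{vanish}(b) gives
$$\tilde\delta(f)\ge\Big(1-\frac sq-\frac e{q^2}\Big)\Big(1-\frac eq-\frac s{q^2}\Big)\ge1-\frac dq+\frac{3(d-3)-d}{q^2}>\sigma .$$

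Now let $s\le2$. The polynomial $\varphi$ is the part of top degree in $b$ of $f(u\otimes b+u'\otimes b')$. Also, $\varphi(b,b'+cb)$ is the coefficient of $z^e$ in $f((zu+cu')\otimes b+u'\otimes b')$, and so has degree at most $e$ in $b$. Hence
$$\varphi(b,b'+cb)=\varphi(b,b').$$
This invariance has two consequences.

First, every irreducible factor of $\varphi$ is invariant too, so no nonconstant factor depends on $b'$ alone. The coefficients of $\varphi(\cdot,b')$ are therefore forms of degree $s$ in $b'$ without a common factor. Their common zeros form a variety of codimension at least two, contained in one of codimension two and degree at most $s^2$. Thus $\varphi(\cdot,b')=0$ for a proportion at most $s^2/q^2$ of all $b'$.

Second, for a two-dimensional $W\subset\F^m$, the restriction of $\varphi$ to $W\times W$ has the form $\det(b,b')^sh(b)$, with $h$ of degree $e-s>0$. By Lemma \ref{twist}, $h\ne0$ for all but a proportion $O(1/q)$ of all $W$. If $h\neq0$, then $\det(\cdot,b')^sh$ is a multiple of a power of a linear form for at most one projective point $b'$ of $W$. So $\varphi(\cdot,b')$ is such a multiple only for a proportion $O(1/q)$ of all $b'$.

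Applying Fact \ref{facts}(b) and (c) for each fixed $b'$ now gives
$$\tilde\delta(f)\ge\Big(1-\frac sq-\frac e{q^2}\Big)\Big[\Big(1-\frac eq\Big)\Big(1-\frac{s^2}{q^2}\Big)+\frac{e-1}{q^2}-O\Big(\frac d{q^3}\Big)\Big].$$
For $s=2$ this is at least $1-d/q+2d/q^2-O(q^{-2})$, which exceeds $\sigma$ if $d_0$ is large. For $s=1$, put $a=1-(d-1)/q$, so that $\sigma=a(1-1/q)$. The bound becomes
$$\tilde\delta(f)\ge\sigma-\frac{2a}{q^2}+\frac{(d-1)(d-2)}{q^3}-O\Big(\frac d{q^3}\Big),$$
whereas $\sigma(1-q^{-2})^2=\sigma-2a/q^2+O(q^{-3})$. Again it suffices to take $d_0$ large.
\end{proof}

\begin{proposition}\label{twosmall}
If $t=2$, $d<d_0$ and $q$ exceeds an absolute constant, then $\delta(f)>\delta(f_*)$.
\end{proposition}

\begin{proof}
Here $d=O(1)$. Suppose that $\delta(f)\le\delta(f_*)<\sigma$. Both a random element of $\D$ and a random product $AB$ have rank two with probability $1-O(q^{-2})$, and are then uniformly distributed. So the polynomial $f(AB)$, of degree $2d$, vanishes with probability at least $d/q-O(q^{-2})$. By Fact \ref{facts}(e), it has at least $d$ distinct absolutely irreducible factors over $\F$.

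Each factor is homogeneous in $A$ and in $B$. It is also invariant under $(A,B)\mapsto(AS,S^{-1}B)$ for $S\in\mathrm{SL}_2$, since this algebraic group is connected and has no nontrivial characters. There are no invariants of degree one, so $f(AB)$ is a product of $d$ distinct invariants of degree two. Such an invariant is a linear form in $AB$, an alternating form in the two columns of $A$, or an alternating form in the two rows of $B$. Comparing degrees in $A$ and $B$, we find
$$f(AB)=\prod_{i=1}^j\omega_i(A)\,\omega_i'(B)\prod_{i=1}^{d-2j}L_i(AB).$$

\smallskip
\emph{Case 1: $j\ge1$.} Then $\delta_1(f)=0$. Let $E$ be the event $\omega_1(A)\omega_1'(B)\ne0$. An alternating form $\omega$ satisfies $\Pr[\omega(A)\ne0]=(1-1/q)(1-q^{-\rk\omega})$, so
$$\Pr[E]\ge(1-1/q)^2(1-q^{-2})^2.$$
We claim that, given $E$, each of the other $d-2$ factors vanishes with probability at most $1/(q-1)$. Granting this, we get $\tilde\delta(f)\ge\Pr[E]\,(q+1-d)/(q-1)\ge\sigma(1-q^{-2})^2$, and Lemma \ref{compare}(c) gives a contradiction.

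The mean of $\psi(\omega(A))$ is $q^{-\rk\omega}$, which lies in $(0,q^{-2}]$ for $\omega\neq0$. So the computation \eqref{only}, applied to the pencil of $\omega_1$ and $\omega_i$, gives
$$\Pr[\omega_i=0\mid\omega_1\ne0]\le\frac1q\Big(1+\frac{(q-1)q^{-2}}{1-q^{-2}}\Big)\le\frac1{q-1}.$$
The same holds for $\omega_i'$.

Next let $L_i$ have coefficient matrix $H$, and put $G=BH^TA$. The event $E$ is stable under $A\mapsto AS$ for $S\in\mathrm{GL}_2(\F)$, and $L_i(ASB)=\operatorname{tr}(SG)$. For random $S$, this trace vanishes with probability $1/(q+1)$ if $\rk G=1$, and $q/(q^2-1)$ if $\rk G=2$.

If $\rk H\ge2$, then $H^TA$ has rank one with probability $O(1/q)$ and rank zero with probability at most $q^{-4}$. Hence $\Pr[G=0]=O(q^{-3})$, and $\Pr[L_i=0\mid E]\le1/q+O(q^{-3})\le1/(q-1)$.

If $H=xy^T$, then $G=(By)(x^TA)$. Restriction to a hyperplane does not increase the rank of $\omega_1$, so $\Pr[x^TA=0\mid\omega_1\ne0]\le q^{-2}$. The same holds for $By$. Thus
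$$\Pr[L_i\ne0\mid E]\ge(1-q^{-2})^2\frac q{q+1}\ge1-\frac1{q-1},$$
and the claim is proved.

\smallskip
\emph{Case 2: $j=0$.} We may take $f=L_1\cdots L_d$. As this is not a fan, $d\ge3$. Write the factors of rank one as $x_i^TMy_i$. Let $k$ and $k'$ be the numbers of distinct projective points among the $x_i$ and the $y_i$, respectively. Then $\rho\le k\eta+O(q^{-4})$, so by \eqref{basic},
\begin{equation}\label{split}
\Delta\ge\frac{(d-2)(q-1)}{q^3}(1-\rho-\pi)-\sigma(k-2)\eta-O(q^{-4}).
\end{equation}
If $k<d$ and $\pi=O(1/q)$, then $\Delta\ge q^{-2}-O(q^{-3})$, and Lemma \ref{compare}(b) gives a contradiction. By Proposition \ref{glue}, this covers the case where some $L_i$ has rank at least two, since then $k,k'<d$.

So let all $L_i$ have rank one, and transpose if necessary to get $k\le k'$. Then $k'\ge2$. Three rank one forms in a pencil have proportional $x_i$ or proportional $y_i$. Hence $f_U$ can be a fan only if all $x_i$ are proportional as functions on $U$. If $k\ge2$, this gives $\pi\le(q+1)\eta$. If $k=1$, then $\pi=0$, since a nonzero $f_U$ is the same polynomial in one row as $f$.

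The only remaining case is therefore $k=k'=d$. Here \eqref{split} gives
$$\Delta\ge\frac{d-2}{q^2}\Big[\Big(1-\frac1q\Big)^2-\Big(1-\frac dq\Big)\Big]-O(q^{-4})=\frac{(d-2)^2}{q^3}-O(q^{-4})>0 .$$
Moreover, $\delta_1(f)=1-2d/q+O(q^{-2})<1-(d+2)/q\le\delta_1(f_*)$. Lemma \ref{compare}(b) again gives a contradiction.
\end{proof}

Over a small field, the error in Lemma \ref{compare}(a) is too large. For large $t$ we can use a different family of linear subspaces.

\begin{proposition}\label{smallq}
For every $q$ there is $t_0(q)$ such that $\delta(f)>\sigma$ whenever $t\ge t_0(q)$.
\end{proposition}

\begin{proof}
If $f$ is a power of $L$, then $\delta(f)=(1-1/q)(1-\beta(L))>(1-1/q)^2\ge\sigma$ for large $t$, by the proof of Proposition \ref{fans}. Call a form \emph{ordinary} if it is neither a power nor a fan. We may thus assume that $f$ is ordinary. Note that a form with an ordinary restriction or linear pullback is itself ordinary.

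We first show that $f$ has an ordinary restriction to at most $K=d+2$ coordinates, the others being set to zero. Suppose that $f$ is a fan on some two coordinates. Take $f'$ from Lemma \ref{extend}(b), and adjoin the variables of a monomial of $f-f'$; the resulting restriction is ordinary. Otherwise no coordinate restriction is a fan. If all restrictions to at most $K$ coordinates were powers, some coordinate $y$ would have a nonzero coefficient $c$ of $y^d$. The restriction to $y$ and another coordinate $z$ would be $c(y+\lambda_zz)^d$ for a unique $\lambda_z$. Comparing one monomial at a time would give $f=c(y+\sum\lambda_zz)^d$, a contradiction.

Hence $S\mapsto f(ASB)$ is ordinary for some $A\in\F^{\ell\times K}$ and $B\in\F^{K\times m}$. This form has a bounded number of coefficients, each of degree $2d$ in $(A,B)$. The indicator of its being ordinary is therefore a nonzero polynomial function of $(A,B)$ of degree at most some $e=e(q)$. By the minimum distance of Reed--Muller codes \cite{DGM}, it is nonzero with probability at least $2^{-e}$. Now let $U_0\subset\F^\ell$ and $W_0\subset\F^m$ be independent uniformly random subspaces of given dimensions, both at least $nK$. They can be generated by enlarging the column and row spaces of $n$ independent pairs $(A,B)$. So $f$ is ordinary on $U_0\otimes W_0$ with probability at least $1-(1-2^{-e})^n$.

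Put $h=\lfloor t/2\rfloor$. Choose at random a decomposition $\F^\ell=U_0\oplus U_1$ with $\dim U_0=h$, and independently a matrix $M\in\D$. Fix in advance a complement for each subspace of $\F^m$. Write $M=R+T+N$, where
\begin{itemize}
\item $N\in U_1\otimes\F^m$ has row space $W_0$, with complement $W_1$;
\item $R\in U_0\otimes W_0$ and $T\in U_0\otimes W_1$.
\end{itemize}
Then $\rk M=\rk N+\rk T$. Let $E_i\subset\operatorname{End}(U_i)$ be a field of degree $\dim U_i$ over $\F$, and consider the linear space
$$V=U_0\otimes W_0+E_0T+E_1N .$$
For fixed nonzero $a\in E_0$ and $b\in E_1$, the map $M\mapsto R+aT+bN$ permutes $\D$. Also, $R$ is uniform given $T$ and $N$. Hence $\delta(f)$ differs from the mean of $\delta(f;V)$ by at most $q^{-h}+q^{h-\ell}$.

For $r<t$ we have $\mu_{r+1}(\ell,m)/\mu_r(\ell,m)\ge(q^{\ell-r}-1)(q^{m-r}-1)/q\ge2$. So $\rk M\ge3t/4$ with probability $1-o(1)$ as $t\to\infty$, uniformly in $\ell$ and $m$, and then $\dim W_0\ge t/4$. Given $U_0$ and its own dimension, $W_0$ is uniformly distributed. It follows that $f$ is ordinary on $V$ with probability $1-o(1)$. Lemma \ref{gap} now gives $\delta(f)\ge\sigma+\kappa-o(1)$.
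\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{three}, \ref{twolarge} and \ref{twosmall} apply for all $t\ge2$ once $q\ge q_0$, for an absolute constant $q_0$. Proposition \ref{smallq} applies to the remaining fields once $t$ is large. Together with $\delta(f_*)<\sigma$, they show that if $q^t$ is large enough, a form that is nonzero on $\D$ and has $\delta(f)\le\delta(f_*)$ agrees on $\D$ with a fan. Proposition \ref{fans} completes the proof.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, and with $[n]=(q^n-1)/(q-1)$, the number of minimum weight codewords is
$$\frac{q-1}2\binom{q-1}{d-2}\,[\ell]\,[m]\,([\ell]-1)([m]-1).$$
\end{corollary}

\begin{proof}
A standard form is specified by its unordered pair of rank one factors, $d-2$ of the other $q-1$ members of the pencil, and a scalar. For $t\ge2$, the polynomial $L(AB)$ with $A\in\F^{\ell\times t}$ and $B\in\F^{t\times m}$ is irreducible for every nonzero linear form $L$. By unique factorization, distinct standard forms give distinct words.
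\end{proof}

\begin{remark}
We have not computed the constant $C$, and Theorem \ref{main} leaves finitely many pairs $(q,t)$ open. For these, Proposition \ref{fans} shows that \eqref{formula} is an upper bound for the minimum distance. We expect equality there too, but have not proved it. Degrees $d>q$, where a hypersurface can contain every rational point without containing the variety, are not treated here.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{extend}]
Write $f_0=p(y_1,y_2)$, where $y_1,y_2$ are independent linear forms on $V_0$ and $p$ is a binary form with $d$ distinct roots. Put $p_i=(\partial_ip)(y_1,y_2)$. These two forms are linearly independent, because the derivative of $p$ in a direction $v\neq0$ is nonzero at any root not proportional to $v$.

A fan restricting to $f_0$ equals $p(y_1+\lambda_1,y_2+\lambda_2)$ for linear forms $\lambda_i$ on $V_1$. Its part of degree one on $V_1$ is $\lambda_1p_1+\lambda_2p_2$. This proves (a).

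For (b), fix a linear projection from the forms of degree $d-1$ on $V_0$ onto $\langle p_1,p_2\rangle$. Applying it to $f_1$ gives an expression $\lambda_1p_1+\lambda_2p_2$. Put $f'=p(y_1+\lambda_1,y_2+\lambda_2)$. If $f$ is a fan on $V'=V_0\oplus(V'\cap V_1)$, then the projection does not change the restriction of $f_1$ to $V'$. So $f=f'$ on $V'$ by (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We use induction on $n$, and call the density minus $\sigma$ the \emph{gain}. If $n\le2$, the gain is at least $(q-1)/q^2\ge\kappa$, since a binary form that is not a fan has at most $d-1$ projective zeros.

Let $n\ge3$, and let $P\ne0$ be a rational zero of multiplicity $j$. In suitable coordinates, $f=x^{d-j}g(y)+(\text{lower powers of }x)$, with $g$ a nonzero form of degree $j$. If $j=d$, then $f$ depends on fewer variables and we use induction. If $2\le j<d$, then by Fact \ref{facts}(a) and (b) the gain is at least
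\begin{equation}\label{sing}
\Big(1-\frac{d-j}q\Big)\sigma_j-\sigma\ge\frac{(d-2)(q-1)}{q^3}\ge\kappa .
\end{equation}
We may therefore assume that all rational zeros are simple. In particular, $f$ has at most one rational linear factor, as two would meet in a multiple zero. If there is no zero outside a single hyperplane, the density is at least $1-1/q$, which suffices. Otherwise there is a zero $P$ whose tangent hyperplane $T=\{g=0\}$ is not a component. The points outside $T$ contribute at least $(1-1/q)(1-(d-1)/q)=\sigma$ to the density, and those in $T$ at least $\sigma/q$. This proves the lemma except when $q\ge400$ and $d>5q/8$, which we assume from now on.

For a nonzero \emph{ternary} form that is not a fan, the gain is at least $(d-2)(q-1)/q^3$. This was shown above if there is a multiple rational zero. Otherwise there is at most one rational linear factor, and Fact \ref{facts}(d) allows at most $(d-1)q+2$ projective zeros. This is $q-1$ fewer than for a fan.

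Return to general $n$. If $f$ is not a fan on any two-dimensional subspace through $P$, then for each $y$ with $g(y)\ne0$ at most $d-2$ values of $x$ give a zero. The gain is then at least $(q-1)/q^2$.

So let $f$ be a fan on a two-dimensional subspace $V_0$, with complement $V_1$. Take $f'$ from Lemma \ref{extend}(b). It has density exactly $\sigma$ on every coset of $V_0$. Let $j\ge1$ be the least degree on $V_1$ of a term of $f-f'\ne0$. By Fact \ref{facts}(a), $f-f'$ is nonzero on a proportion at least $\sigma_j$ of the cosets $v+V_0$. On the remaining cosets $f$ has density $\sigma$.

Consider a coset on which $f-f'$ is nonzero. Then $f$ is not a fan on $V_0+\langle v\rangle$, while its density on $V_0$ is $\sigma$. By the ternary case, its density on the coset is at least $\sigma+(d-2)/q^2$. If $j\le0.4q$, the total gain is therefore at least $0.6(d-2)/q^2\ge0.37/q$.

If $j>0.4q$, we use instead that $f-f'$ has degree at most $d-j$ on the coset. The gain on the coset is then at least $1-(d-j)/q-2\sigma\ge j/q-0.38$. By concavity in $j$, the total gain is at least
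$$\frac{q-1}{q^2}\,(q+1-j)\Big(\frac jq-0.38\Big)\ge0.62\,\frac{q-1}{q^2}\ge\frac{0.37}q. \qedhere$$
\end{proof}

\end{document}
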